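\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\gain}[3]{\Delta^+_{#1}(#2, #3)}
\newcommand{\loss}[3]{\Delta^-_{#1}(#2, #3)}

\title{\bf A Counting Proof of Weighted Marginal Envy-Freeness\\ for Submodular Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the allocation of indivisible goods among agents with unequal entitlements and submodular valuations.
Montanari, Schmidt-Kraepelin, Suksompong, and Teh showed that, for each $x\in[0,1]$, a weighted picking sequence guarantees the marginal envy-freeness notion WMEF$(x,1-x)$.
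We give a short, self-contained proof of this theorem.
For each value threshold, the rule that assigns the turns, applied at a single turn, compares the numbers of goods above the threshold in two bundles.
Integrating this comparison over the threshold yields the fairness guarantee.
We also shorten the proof of their companion theorem on maximum weighted Nash welfare.
\end{abstract}

\section{Introduction}

One of the simplest ways to divide indivisible goods is to let the agents take turns choosing them.
With additive valuations and equal entitlements, the round-robin order ensures \emph{envy-freeness up to one good (EF1)} \citep{LiptonMaMo04,CaragiannisKuMo19}.
The reason is easy to state: apart from the first good, each good in another agent's bundle can be paired with an earlier pick of one's own.

When entitlements are given by \emph{weights}, agents pick at different rates, and this pairing is no longer available.
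Fairness can nevertheless be guaranteed (see the survey by \citet{Suksompong25}).
For additive valuations, \citet{ChakrabortyIgSu21} designed a picking sequence that satisfies \emph{weighted EF1 (WEF1)}.
\citet{ChakrabortySeSu22} extended this result to a family of notions WEF$(x,1-x)$, where $x\in[0,1]$ and $x=1$ gives WEF1.
Their sequence $\pi_x$ always selects an agent~$i$ who minimizes $(t_i+1-x)/w_i$, where $w_i$ is her weight and $t_i$ is her number of picks so far.
For submodular valuations, a complete WEF1 allocation need not exist \citep{ChakrabortyIgSu21}.
\citet{MontanariScSu25} therefore introduced a notion based on marginal values, WMEF$(x,1-x)$, and proved that $\pi_x$ satisfies it if the agents pick greedily.
This theorem contains the additive guarantees above as special cases.

Three proof methods have been used for such guarantees.
\begin{itemize}
\item \emph{Induction over phases.}
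Montanari et al.\ first show that their fairness condition survives the addition of a good to the envious agent's bundle.
They then cut the sequence into phases and invoke an induction from \citet[Thm.~3.2]{ChakrabortySeSu22}, which builds on \citet{ChakrabortyIgSu21} and \citet{ChakrabortyScSu21}.\footnote{Our descriptions and theorem numbers for Montanari et al.\ refer to their arXiv version of September 2022.}
\item \emph{Continuous time.}
For additive valuations, \citet[Lem.~A.2]{WuZhZh23} represent two bundles as step functions of the weighted number of picks and compare these functions after a shift.
This viewpoint is due to \citet{LiLiWu22}, and was recently used for mixed manna by \citet{Teh26}.
\item \emph{Summation by parts.}
For additive valuations and $x=1$, \citet[Sec.~3.1]{ManurangsiSuYo25} group one agent's picks into blocks, show that an auxiliary sequence indexed by the blocks has nonnegative partial sums, and apply Abel's formula.
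This is the simplest earlier argument that we know of.
\end{itemize}
All three methods keep track of how the picks of two agents interleave along the whole sequence.
In the following special case, a single turn is enough.

\begin{example}
\label{ex:identical}
Suppose that valuations are additive and every good is worth $1$ to every agent.
Let $A_i$ and $A_j\ne\emptyset$ be the bundles that $\pi_x$ gives to agents $i$ and $j$.
Just before $j$'s last pick, $j$ holds $|A_j|-1$ goods and $i$ holds at most $|A_i|$ goods.
Since the turn goes to $j$, we have
\[
\frac{|A_j|-x}{w_j}\le\frac{|A_i|+1-x}{w_i},
\]
which is exactly the WEF$(x,1-x)$ condition from $i$ to $j$.
\end{example}

\subsection{Our Contributions}

In Section~\ref{sec:pickseq}, we prove the picking-sequence theorem of \citet[Thm.~3.1]{MontanariScSu25} in full: for all $x\in[0,1]$, all positive weights, all monotone submodular valuations, and arbitrary tie-breaking.
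We observe that the argument of Example~\ref{ex:identical} remains valid if only the goods above a given value threshold are counted, and we integrate over the threshold.
The proof needs no induction over the sequence, no phases or blocks, no alignment of the two agents' picks, and no case distinction.
Its only other ingredient is a three-line consequence of submodularity, which we prove in Section~\ref{sec:prelims}.

Writing a value as an integral of threshold counts is a standard device.
It underlies the use of stochastic dominance in assignment problems (e.g., \citealp{BogomolnaiaMo01}), and it is the integral counterpart of Abel's formula.
The inequality between pick counts is due to Chakraborty et al., and from Montanari et al.\ we take the idea of valuing the envied goods by their marginal gains over the envious agent's final bundle.
Our contribution is to take thresholds \emph{before} examining the sequence, so that only one turn has to be examined for each threshold.

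In Section~\ref{sec:Nash}, we treat the other theorem that Montanari et al.\ prove for general submodular valuations (their Theorem~4.3), on maximum weighted Nash welfare.
We keep the main ingredients of their proof, but replace its case analysis by one chain of inequalities.
We do not revisit their results on matroid-rank valuations.

\section{Preliminaries}
\label{sec:prelims}

There is a finite set $N$ of agents and a finite set $G$ of goods.
Agent~$i$ has a weight $w_i>0$ and a valuation $v_i\colon 2^G\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$.
For $S\subseteq G$, write
\[
\gain{i}{S}{g} := v_i(S\cup\{g\})-v_i(S) \quad (g\notin S),
\qquad
\loss{i}{S}{g} := v_i(S)-v_i(S\setminus\{g\}) \quad (g\in S)
\]
for the \emph{marginal gain} and the \emph{marginal loss} of $g$.
All valuations are \emph{monotone} and \emph{submodular}, meaning that $\gain{i}{S}{g}\ge\gain{i}{T}{g}\ge0$ whenever $S\subseteq T$ and $g\notin T$.

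An \emph{allocation} $\mathcal{A}=(A_i)_{i\in N}$ consists of pairwise disjoint subsets of $G$, and it is \emph{complete} if they cover~$G$.
It is \emph{Pareto-optimal (PO)} if no other allocation raises some agent's utility without lowering that of another.

\begin{definition}[WMEF$(x,y)$; \citealp{MontanariScSu25}]
Let $x,y\in[0,1]$.
An allocation $\mathcal{A}$ satisfies \emph{WMEF$(x,y)$} if, for all distinct $i,j\in N$ with $A_j\ne\emptyset$, some $g\in A_j$ satisfies
\begin{equation}
\label{eq:WMEF}
\frac{v_i(A_i\cup A_j)-v_i(A_i)-x\cdot\loss{i}{A_i\cup A_j}{g}}{w_j}
\le
\frac{v_i(A_i)+y\cdot\gain{i}{A_i}{g}}{w_i}.
\end{equation}
\end{definition}

For additive valuations, this is the notion WEF$(x,y)$ of \citet{ChakrabortySeSu22}.
For equal weights, WMEF$(1,0)$ is the notion \emph{marginal EF1 (MEF1)} of \citet{CaragiannisKuMo19}.

The left-hand side of \eqref{eq:WMEF} can be bounded using marginal gains of single goods.
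This step also appears, in a longer form, at the end of the proof by Montanari et al.

\begin{lemma}
\label{lem:linear}
Let $x,y\in[0,1]$, let $\mathcal{A}$ be an allocation, let $i\ne j$, and put $a(h):=\gain{i}{A_i}{h}$ for $h\in A_j$.
A good $g\in A_j$ satisfies \eqref{eq:WMEF} provided that
\begin{equation}
\label{eq:linear}
\frac{\sum_{h\in A_j}a(h)-x\cdot a(g)}{w_j}\le\frac{v_i(A_i)+y\cdot a(g)}{w_i}.
\end{equation}
\end{lemma}

\begin{proof}
For $S\subseteq A_j$, adding the goods of $S$ to $A_i$ one at a time gives $v_i(A_i\cup S)-v_i(A_i)\le\sum_{h\in S}a(h)$ by submodularity.
Take $1-x$ times this inequality for $S=A_j$, plus $x$ times this inequality for $S=A_j\setminus\{g\}$.
The result says that the left-hand numerator in \eqref{eq:WMEF} is at most that in \eqref{eq:linear}.
\end{proof}

\section{Picking Sequences}
\label{sec:pickseq}

In this section, we prove the main theorem.
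Fix $x\in[0,1]$.
The procedure $\pi_x$ starts from empty bundles and repeats the following step while goods remain.
It selects an agent~$k$ who minimizes $(t_k+1-x)/w_k$, where $t_k$ is the number of goods she currently holds, and she takes an available good of largest marginal gain over her current bundle.
Ties in both choices are broken arbitrarily.

\begin{theorem}[\citealp{MontanariScSu25}]
\label{thm:pickseq}
For every $x\in[0,1]$ and all submodular valuations, the allocation produced by $\pi_x$ satisfies WMEF$(x,1-x)$.
\end{theorem}

With equal weights, the round-robin order is one way to break the ties in $\pi_1$, so their unweighted result follows at once.

\begin{corollary}[\citealp{MontanariScSu25}]
For equal weights and submodular valuations, round-robin with picks of largest marginal gain produces a complete MEF1 allocation.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:pickseq}]
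Let $\mathcal{A}$ be the output, and fix distinct agents $i,j$ with $A_j\ne\emptyset$.
Give each good $h\in A_i\cup A_j$ a \emph{score} $a(h)\ge0$ as follows.
If $h\in A_i$, it is the marginal gain that $i$ obtained when she picked $h$, so these scores sum to $v_i(A_i)$.
If $h\in A_j$, it is $\gain{i}{A_i}{h}$.
Let $g$ be a good of highest score in~$A_j$.

For $0\le z<a(g)$, let $n_i(z)$ and $n_j(z)$ be the numbers of goods with score greater than $z$ in $A_i$ and $A_j$, respectively.
Consider the last turn in which $j$ picks such a good, say $h$, and let $t_i$ and $t_j$ be the agents' numbers of picks before this turn.
Clearly $t_j\ge n_j(z)-1$.
In each of $i$'s earlier turns, $h$ was available and, by submodularity, offered her a gain of at least $\gain{i}{A_i}{h}>z$.
Hence all of her earlier picks have score greater than $z$, so $t_i\le n_i(z)$.
Since the turn went to $j$,
\begin{equation}
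\label{eq:count}
\frac{n_j(z)-x}{w_j}
\le\frac{t_j+1-x}{w_j}
\le\frac{t_i+1-x}{w_i}
\le\frac{n_i(z)+1-x}{w_i}.
\end{equation}

Integrate \eqref{eq:count} over $0\le z<a(g)$.
Each good is counted on an interval whose length is the minimum of its score and $a(g)$.
Thus $n_j$ integrates to $\sum_{h\in A_j}a(h)$, while $n_i$ integrates to at most $v_i(A_i)$.
This gives \eqref{eq:linear} with $y=1-x$, and Lemma~\ref{lem:linear} completes the proof.
\end{proof}

The proof does not use the fact that all goods are allocated, so the guarantee also holds after every turn.
Moreover, the order of the turns enters only through the middle inequality of \eqref{eq:count}.
Replacing $1-x$ by $y$ on agent~$i$'s side, we obtain WMEF$(x,y)$ for any picking sequence in which $(t_j+1-x)/w_j\le(t_i+y)/w_i$ holds for all $i\ne j$ whenever $j$ is about to pick.
This is the condition that characterizes WEF$(x,y)$ picking sequences for additive valuations; see \citet[Thm.~3.2]{ChakrabortySeSu22} and \citet[Prop.~1]{HoeferScVa22}.

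\section{Nash Welfare}
\label{sec:Nash}

Lemma~\ref{lem:linear} also leads to a short analysis of maximum weighted Nash welfare.
Let $N^+_\mathcal{A}$ be the set of agents with positive utility in $\mathcal{A}$.

\begin{definition}[MWNW]
A \emph{maximum weighted Nash welfare (MWNW)} allocation is an allocation $\mathcal{A}$ that maximizes $|N^+_\mathcal{A}|$ and, subject to this, the product $\prod_{k\in N^+_\mathcal{A}}v_k(A_k)^{w_k}$.
\end{definition}

\begin{definition}[WWMEF1; \citealp{MontanariScSu25}]
An allocation $\mathcal{A}$ satisfies \emph{WWMEF1} if, for all distinct $i,j\in N$ with $A_j\ne\emptyset$, some $g\in A_j$ satisfies \eqref{eq:WMEF} with $(x,y)=(1,0)$ or with $(x,y)=(0,1)$; that is,
\[
\frac{v_i(A_i\cup A_j\setminus\{g\})-v_i(A_i)}{w_j}\le\frac{v_i(A_i)}{w_i}
\quad\text{or}\quad
\frac{v_i(A_i\cup A_j)-v_i(A_i)}{w_j}\le\frac{v_i(A_i\cup\{g\})}{w_i}.
\]
\end{definition}

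\begin{theorem}[\citealp{MontanariScSu25}]
For submodular valuations, every MWNW allocation is PO and satisfies WWMEF1.
\end{theorem}

Like the proof of Montanari et al., which extends those of \citet{CaragiannisKuMo19} and \citet{ChakrabortyIgSu21}, ours uses transfers of single goods, a bound on the sum of marginal losses, and Bernoulli's inequality.
We bound every good and add up the bounds, as is often done in the unweighted setting.
Normalizing the smaller of the two weights to $1$ lets us treat $w_i\ge w_j$ and $w_i<w_j$ together, and agents with zero utility need no separate analysis.

\begin{proof}
Let $\mathcal{A}$ be an MWNW allocation.
A Pareto improvement would either enlarge $N^+_\mathcal{A}$, or preserve this set and increase the product, so $\mathcal{A}$ is PO.

Fix distinct $i,j$ with $A_j\ne\emptyset$.
Scaling all weights by the same factor affects neither MWNW nor WWMEF1, so assume that $\min\{w_i,w_j\}=1$.
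For $h\in A_j$, put $a(h):=\gain{i}{A_i}{h}$ and $b(h):=\loss{j}{A_j}{h}$, and let $g\in A_j$ maximize $a$.
It suffices to show that
\begin{equation}
\label{eq:nash}
\frac{1}{w_j}\sum_{h\in A_j}a(h)\le\frac{v_i(A_i)}{w_i}+a(g).
\end{equation}
Indeed, this is \eqref{eq:linear} with $(x,y)=(1,0)$ if $w_j=1$, and with $(x,y)=(0,1)$ if $w_i=1$.

Let $B:=\{h\in A_j\colon a(h)>0\}$.
If $|B|\le1$, then \eqref{eq:nash} follows from $w_j\ge1$, so let $|B|\ge2$.
When the goods of $A_j$ are removed one at a time, submodularity shows that removing $h$ costs $j$ at least $b(h)$.
Therefore
\begin{equation}
\label{eq:losses}
\sum_{h\in B}b(h)\le v_j(A_j).
\end{equation}
By PO, $b(h)>0$ for all $h\in B$.
As $|B|\ge2$, it follows from \eqref{eq:losses} that $b(h)<v_j(A_j)$ for all $h\in B$.

Hence, moving any $h\in B$ from $j$ to $i$ leaves both agents with positive utility.
The move cannot enlarge $N^+_\mathcal{A}$, so $v_i(A_i)>0$, and it cannot increase the product.
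The latter fact gives the middle inequality in
\[
1-\frac{w_j\,b(h)}{v_j(A_j)}
\le\left(1-\frac{b(h)}{v_j(A_j)}\right)^{w_j}
\le\left(1+\frac{a(h)}{v_i(A_i)}\right)^{-w_i}
\le\left(1+\frac{w_i\,a(h)}{v_i(A_i)}\right)^{-1}.
\]
The outer two follow from Bernoulli's inequality, $(1+s)^w\ge1+ws$ for $s\ge-1$ and $w\ge1$.
Subtracting both ends from $1$, we get
\[
\frac{w_j\,b(h)}{v_j(A_j)}
\ge\frac{a(h)}{v_i(A_i)/w_i+a(h)}
\ge\frac{a(h)}{v_i(A_i)/w_i+a(g)}.
\]
Summing over $h\in B$ and using \eqref{eq:losses} yields \eqref{eq:nash}.
\end{proof}

\end{document}
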